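\documentclass{article}

\usepackage{amsmath, amsfonts}
\usepackage{amsthm}

\title{A short proof of the uniqueness and existence of the local
  coincidence Reidemeister trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\adm}{\mathcal C}
\newcommand{\lift}{\widetilde}
\newcommand{\RT}{\text{\textit{RT}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Reid}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\Int}{int}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{axiom}{Axiom}
\newtheorem*{conv}{Chart convention}

\usepackage{hyperref}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that Staecker's five axioms characterize the
local coincidence Reidemeister trace. The proof includes the uniqueness
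of the coincidence index, and it needs no transversality, linearization
or isolated coincidence points. We make explicit a convention on charts
which the original proof uses tacitly, and show that the theorem is
false without it.
\end{abstract}

\section{Introduction}
The Reidemeister trace of a selfmap, which goes back to Reidemeister
\cite{reid36} and Wecken \cite{weck41}, records the index of every fixed
point class, and so determines the Lefschetz and Nielsen numbers. In
\cite{stae09}, Staecker introduced a local version for coincidences of
maps $f,g:X\to Y$ between oriented manifolds of equal dimension. His
main theorem says that exactly one function satisfies five axioms:
additivity, homotopy, normalization, lift invariance, and coincidence
of lifts.

The proof in \cite{stae09} quotes the uniqueness of the coincidence
index from \cite{stae07}. That result follows the method of Furi, Pera,
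and Spadini \cite{fps04}: one computes the index of linear maps,
linearizes at a nondegenerate coincidence, and reaches the nondegenerate
case by transversality. Transversality is then used again to compute the
trace and to define it, and two theorems from Brooks's thesis
\cite{broo67} show that the definition is independent of choices.
Gon\c calves and Staecker \cite{gs12} extended this method to
nonorientable manifolds, with a different normalization. Tsutaya
\cite{tsut16} gave another construction of the trace, using shriek maps
and the homotopy equalizer.

The statement needs one clarification. In the proof of
\cite[Lemma 14]{stae07}, maps which carry a chart $W\subset X$ into a
chart $D\subset Y$ are treated as maps $W\to D$ with the same index,
and the axioms are then applied to the pair $(W,D)$. We call this
identification the \emph{chart convention}. If it is dropped, and
\cite[Theorem 3]{stae09} is read word for word as a statement about a
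single pair $(X,Y)$, then that theorem is false (Proposition
\ref{counter}). Part (b) below is the theorem with the convention
stated, and part (a) is what holds for a single pair with no convention.

\begin{thm}\label{main}
Let $X$ and $Y$ range over connected oriented differentiable manifolds
of the same dimension, compact or not.
\begin{itemize}
\item[(a)] For each pair $(X,Y)$, summing coefficients is a bijection
  from the functions satisfying the five axioms to the integer-valued
  functions satisfying additivity, homotopy, and normalization.
\item[(b)] Exactly one function, defined for all pairs $(X,Y)$ and
  subject to the chart convention, satisfies the five axioms. Its
  coefficient at a Reidemeister class is the classical index of the
  corresponding coincidence class.
\end{itemize}
\end{thm}

There are two simplifications. First, we isolate coincidence classes
instead of coincidence points. This requires no deformation of the
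maps, and it gives (a). Second, we never compute a local index. We cut
the coincidence set into pieces lying in cubes, and extend the maps on
each cube to maps of spheres with no further coincidences. The
normalization axiom then prescribes the value on that cube. For
uniqueness we quote only the Weierstrass approximation theorem and the
fact that polynomial maps $\R^n\to\R^n$ preserve sets of measure zero.
For existence we use, as \cite{stae09} does, the classical index and the
Lefschetz coincidence theorem.

The ingredients have familiar sources. Lemma \ref{classes} and the
compactness argument in Lemma \ref{build} are standard in Nielsen theory
(see \cite{jian83}). Formula \eqref{wecken} is the Wecken trace formula
of \cite{stae09}, which Lee and Staecker \cite{ls16} take as a
definition. Pushing coincidences off a skeleton of codimension one is
an idea of Hopf, and the extension to spheres is a form of the
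Pontryagin--Thom collapse. The use of Lefschetz numbers to determine a
local index goes back to O'Neill \cite{onei53} and Brown \cite{brow70}.
What we contribute is the resulting short proof, together with the
counterexample.

Section \ref{axioms} sets out the axioms. Uniqueness is proved in
Section \ref{Suniqueness} and existence in Section \ref{existence},
which ends with the counterexample.

\section{The Axioms}\label{axioms}
Manifolds are connected, oriented, differentiable, without boundary,
and of dimension $n\ge 1$. (In dimension $0$ they are points, and
Theorem \ref{main} is trivial.) Maps are continuous, and $I=[0,1]$. We
write $p_X:\lift X\to X$ for the universal covering and regard
$\pi_1(X)$ as its group of deck transformations.

Lifts $\lift f,\lift g:\lift X\to\lift Y$ of maps $f,g:X\to Y$
determine homomorphisms $\phi,\psi:\pi_1(X)\to\pi_1(Y)$ by
$\lift f\sigma=\phi(\sigma)\lift f$ and
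$\lift g\sigma=\psi(\sigma)\lift g$. The \emph{Reidemeister class} of
$\alpha\in\pi_1(Y)$ is
\[ [\alpha]=\{\psi(\sigma)\,\alpha\,\phi(\sigma)^{-1}\mid
\sigma\in\pi_1(X)\}. \]
Let $\Reid$ be the set of these classes, $\Z\Reid$ the free abelian
group on $\Reid$, and $c:\Z\Reid\to\Z$ the sum of coefficients.

For open $U\subset X$, the triple $(f,g,U)$ is \emph{admissible} if
$\Coin(f,g,U)=\{x\in U\mid f(x)=g(x)\}$ is compact. A pair of homotopies
$F,G:X\times I\to Y$ is \emph{admissible on $U$} if its coincidence set
in $U\times I$ is compact. Let $\adm(X,Y)$ be the set of admissible
triples together with chosen lifts. Since a lift determines its map, we
write its elements as $(\lift f,\lift g,U)$. By uniqueness of lifts,
$\phi$ and $\psi$ do not change along lifted homotopies, and so neither
does $\Reid$.

A \emph{trace} on $(X,Y)$ is a function $\RT$ which assigns to each
element of $\adm(X,Y)$ an element of the corresponding group $\Z\Reid$,
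and which satisfies the five axioms of \cite{stae09}:

\begin{axiom}[Additivity]
If $U_1,U_2\subset U$ are disjoint open sets covering $\Coin(f,g,U)$,
then
$\RT(\lift f,\lift g,U)=\RT(\lift f,\lift g,U_1)+\RT(\lift f,\lift g,U_2)$.
\end{axiom}

\begin{axiom}[Homotopy]
If $\lift F,\lift G$ lift a pair of homotopies admissible on $U$, then
$\RT(\lift F_0,\lift G_0,U)=\RT(\lift F_1,\lift G_1,U)$.
\end{axiom}

\begin{axiom}[Normalization]
If $X$ and $Y$ are closed, then $c(\RT(\lift f,\lift g,X))=L(f,g)$.
\end{axiom}

\begin{axiom}[Lift invariance]
The integer $c(\RT(\lift f,\lift g,U))$ is the same for all lifts of $f$
and $g$.
\end{axiom}

\begin{axiom}[Coincidence of lifts]
The coefficient of $[\alpha]$ in $\RT(\lift f,\lift g,U)$ is zero unless
$\alpha\lift f$ and $\lift g$ agree at some point of $p_X^{-1}(U)$.
\end{axiom}

Here $L(f,g)$ is the Lefschetz number: the alternating sum of the traces
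of $\mathrm{PD}_X\circ g^*\circ\mathrm{PD}_Y^{-1}\circ f_*$ on the
rational homology groups of $X$. Its definition uses Poincar\'e duality,
which is why Axiom 3 concerns closed manifolds.

An \emph{index} on $(X,Y)$ is an integer-valued function $\omega$ of
admissible triples which is additive as in Axiom 1, is invariant under
admissible homotopies, and satisfies $\omega(f,g,X)=L(f,g)$ when $X$ and
$Y$ are closed.

For a trace or an index, additivity with $U=U_1=U_2=\emptyset$ shows
that the value on the empty set is $0$. Taking only $U_2=\emptyset$
then gives \emph{excision}: $U$ may be replaced by any open subset
containing $\Coin(f,g,U)$. By induction, additivity holds for finitely
many disjoint sets.

\begin{prop}\label{coeffs}
If $\RT$ is a trace on $(X,Y)$, then $\omega=c\circ\RT$ is an index on
$(X,Y)$.
\end{prop}
\begin{proof}
By Axiom 4, $\omega$ is a function of triples. Since every homotopy
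lifts, Axioms 1--3 give the three required properties.
\end{proof}

A \emph{chart} is an open set identified with $\R^n$ by an orientation
preserving diffeomorphism. Suppose that an index $\omega$ is given on
every pair of $n$-manifolds. We call it \emph{local} if it obeys the
following.

\begin{conv}
Let $W\subset X$ and $D\subset Y$ be charts, and let $(f,g,W)$ be
admissible with $f(W)\cup g(W)\subset D$. Then $\omega(f,g,W)$ is the
same whether $f$ and $g$ are regarded as maps $X\to Y$ or as maps
$W\to D$.
\end{conv}

A \emph{local Reidemeister trace} is a trace $\RT$, given on every pair
of $n$-manifolds, for which $c\circ\RT$ is local.

\section{Uniqueness}\label{Suniqueness}
We first recover a trace from its coefficient sum. Given lifts
$\lift f,\lift g$ and a coincidence point $x$, put
\[ \kappa(x)=\{\alpha\in\pi_1(Y)\mid \alpha\lift f(\lift x)=\lift
g(\lift x)\text{ for some }\lift x\in p_X^{-1}(x)\}. \]

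\begin{lem}\label{classes}
The set $\kappa(x)$ is a Reidemeister class, and $\kappa$ is locally
constant on the coincidence set. The same holds for the coincidence set
in $X\times I$ of a pair of lifted homotopies.
\end{lem}
\begin{proof}
Fix $\lift x$ over $x$. There is exactly one $\alpha$ with
$\alpha\lift f(\lift x)=\lift g(\lift x)$. Replacing $\lift x$ by
$\sigma\lift x$ replaces $\alpha$ by
$\psi(\sigma)\alpha\phi(\sigma)^{-1}$, so $\kappa(x)=[\alpha]$.

Let $O$ be a neighborhood of $\lift g(\lift x)$ on which $p_Y$ is
injective. For $\lift z$ near $\lift x$, both $\alpha\lift f(\lift z)$
and $\lift g(\lift z)$ lie in $O$, so they are equal whenever
$p_X(\lift z)$ is a coincidence point. Since $p_X$ is open,
$\kappa=[\alpha]$ near $x$. For homotopies, apply the same argument to
the covering $\lift X\times I\to X\times I$.
\end{proof}

Thus the compact set $\Coin(f,g,U)$ is the disjoint union of the compact
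\emph{coincidence classes}
\[ C_\rho=\{x\in\Coin(f,g,U)\mid\kappa(x)=\rho\},\qquad\rho\in\Reid, \]
of which only finitely many are nonempty. Choose disjoint open sets
$U_\rho$ with $C_\rho\subset U_\rho\subset U$, all but finitely many of
them empty. We call these \emph{separating sets}. Note that
$\Coin(f,g,U_\rho)=C_\rho$.

\begin{thm}\label{formula}
If $\RT$ is a trace on $(X,Y)$ and $\omega=c\circ\RT$, then
\begin{equation}\label{wecken}
\RT(\lift f,\lift g,U)=\sum_{\rho\in\Reid}\omega(f,g,U_\rho)\,\rho.
\end{equation}
\end{thm}
\begin{proof}
By additivity, the left side is $\sum_\rho\RT(\lift f,\lift g,U_\rho)$.
By Axiom 5, $\RT(\lift f,\lift g,U_\rho)$ is a multiple of $\rho$. The
multiplier is its coefficient sum, $\omega(f,g,U_\rho)$.
\end{proof}

It remains to determine $\omega$. A \emph{cube} in $X$ is a closed
coordinate cube in some chart. A cube $Q$ is \emph{small} for $(f,g)$ if
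$f(Q)\cup g(Q)$ lies in a chart of $Y$. We use the maximum norm on
$\R^n$.

\begin{lem}\label{sphere}
Let $Q$ be a small cube for $(f,g)$ with no coincidence on $\partial Q$.
Then all local indices agree on $(f,g,\Int Q)$.
\end{lem}
\begin{proof}
Take charts $W=\R^n$ in $X$ and $D=\R^n$ in $Y$ with $Q=\{|x|\le1\}$ and
$f(Q)\cup g(Q)\subset D$. Consider the oriented spheres
$W^+=W\cup\{\infty\}$ and $D^+=D\cup\{\infty\}$. Define
$\hat f,\hat g:W^+\to D^+$ to equal $f,g$ on $Q$, and put
\[ \hat f(ru)=\frac{f(u)}{r},\qquad
\hat g(ru)=\frac{f(u)}{r}+r\bigl(g(u)-f(u)\bigr)
\qquad(u\in\partial Q,\ r\ge1), \]
with $\hat f(\infty)=0$ and $\hat g(\infty)=\infty$. These maps are
continuous, because on $\partial Q$ the map $f$ is bounded and $|g-f|$
has a positive minimum. They have no coincidence outside $\Int Q$.

Both pairs restrict to the same maps from the chart $\Int Q$ to the
chart $D$. For any local index $\omega$, the chart convention (used
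twice), excision, and normalization therefore give
\[ \omega(f,g,\Int Q)=\omega(\hat f,\hat g,\Int Q)
=\omega(\hat f,\hat g,W^+)=L(\hat f,\hat g). \qedhere \]
\end{proof}

\begin{thm}\label{uniqueness}
There is at most one local index, and hence at most one local
Reidemeister trace.
\end{thm}
\begin{proof}
The second claim follows from the first by Proposition \ref{coeffs} and
Theorem \ref{formula}. For the first, let $(f,g,U)$ be admissible. Its
coincidence set is covered by the interiors of finitely many small cubes
$Q_1,\dots,Q_m$, which need not lie in $U$. We show by induction on $m$
that all local indices agree on $(f,g,U)$. If $m=0$ they all vanish.

Let $m\ge1$. By excision, replace $U$ by an open neighborhood of
$\Coin(f,g,U)$ whose closure lies in $U\cap\bigcup_i\Int Q_i$. Now
$\overline U$ is compact and $\partial U$ contains no coincidence.
Subdivide $Q_1$ into equal cubes $P_j$, so finely that those which meet
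$\partial U$ contain no coincidence. The union $E$ of $\partial U$ and
the cubes $P_j$ which meet it is compact and free of coincidences.

We push the coincidences off $S=\bigcup_j\partial P_j$. Let $W$ be the
chart in which $Q_1$ is a cube, and $D$ a chart containing
$f(Q_1)\cup g(Q_1)$. Fix a continuous $\lambda:X\to I$ which equals $1$
on $Q_1$ and has compact support $N\subset W\cap f^{-1}(D)\cap
g^{-1}(D)$. Given $\epsilon>0$, choose a polynomial map $q:\R^n\to\R^n$
with $|q-(g-f)|<\epsilon$ on $N$. The set $q(S)$ has measure zero, since
$S$ does. So after adding a small constant to $q$ we may also assume
that $q$ has no zero on $S$. Put
\[ g_t=g+t\lambda\,\bigl(q-(g-f)\bigr)\ \text{ on }N,\qquad
g_t=g\ \text{ elsewhere}. \]
Then $g_1-f=q$ on $Q_1$, so $f$ and $g_1$ have no coincidence on $S$.

As $\epsilon\to0$, the maps $g_t$ tend to $g$ uniformly in $x$ and $t$.
So for small $\epsilon$, every $Q_i$ is small for $(f,g_1)$, and no pair
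$(f,g_t)$ has a coincidence on $E$. In particular the homotopy is
admissible on $U$. A coincidence of $(f,g_1)$ in $U\cap Q_1$ is interior
to some $P_j$. This $P_j$ misses $\partial U$, and being connected it
lies in $U$. Hence, for every local index $\omega$,
\[ \omega(f,g,U)=\omega(f,g_1,U)
=\sum_{P_j\subset U}\omega(f,g_1,\Int P_j)+\omega(f,g_1,U\setminus Q_1). \]
The terms of the sum are independent of $\omega$ by Lemma \ref{sphere}.
So is the last term, by induction, because $U\setminus Q_1$ is covered
by the interiors of $Q_2,\dots,Q_m$.
\end{proof}

Smoothness of the changes of coordinates was never used, so the same
proof works for topological manifolds. Also, Theorem \ref{formula} uses
neither orientations nor normalization. With $g=\id$, it therefore
reduces the uniqueness of the fixed point trace
\cite[Theorem 4]{stae09} directly to that of the fixed point index,
which is the subject of \cite{fps04}.

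\section{Existence}\label{existence}
We now read \eqref{wecken} as a definition.

\begin{lem}\label{build}
If $\omega$ is an index on $(X,Y)$, then \eqref{wecken} defines a trace
on $(X,Y)$ with $c\circ\RT=\omega$.
\end{lem}
\begin{proof}
Two choices $U_\rho,U'_\rho$ of separating sets give the same value, by
excision to $U_\rho\cap U'_\rho$. Additivity of $\omega$ gives
$c\circ\RT=\omega$, and hence Axioms 3 and 4. Applied to the subsets
$U_\rho\cap U_1$ and $U_\rho\cap U_2$ of $U_\rho$, it gives Axiom 1.
Axiom 5 holds because $\omega(f,g,U_\rho)=0$ when $C_\rho$ is empty.

For Axiom 2, let $K\subset U\times I$ be the compact coincidence set of
the homotopies. By Lemma \ref{classes}, $\kappa$ partitions $K$ into
finitely many compact sets $K_\rho$. The slice of $K_\rho$ at time $t$
is the class $C_\rho$ of $(\lift F_t,\lift G_t,U)$. Fix $s\in I$ and
choose separating sets $U_\rho$ at time $s$. The compact sets
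$K_\rho\setminus(U_\rho\times I)$ miss $U\times\{s\}$. So they miss
$U\times J$ for some closed interval $J$ which is a neighborhood of $s$
in $I$.

The $U_\rho$ are then separating sets at every time $t\in J$, and the
coincidence set in $U_\rho\times J$ is the compact set
$K_\rho\cap(U\times J)$. By homotopy invariance of $\omega$, each
coefficient $\omega(F_t,G_t,U_\rho)$ is constant on $J$. Thus
$\RT(\lift F_t,\lift G_t,U)$ is locally constant in $t$, and so it is
constant.
\end{proof}

We apply the lemma to the classical coincidence index, which we recall.
Let $\Delta\subset Y\times Y$ be the diagonal. We use three textbook
facts, the first two with integer coefficients.
\begin{itemize}
\item There is a unique $\tau\in H^n(Y\times Y,(Y\times
  Y)\setminus\Delta)$ which restricts to the orientation generator on
  $\{y\}\times(Y,Y\setminus\{y\})$ for every $y$ \cite[\S11]{ms74}.
\item For compact $K\subset U$, there is a unique $o_K\in
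  H_n(U,U\setminus K)$ which restricts to the local orientation at every
  point of $K$ \cite[Lemma 3.27]{hatc02}.
\item (Lefschetz coincidence theorem) If $X$ and $Y$ are closed, then
  $\langle(f,g)^*\tau,o_X\rangle=L(f,g)$ \cite[Chapter 7]{vick94}. The
  sign convention is the one for which both sides are $1$ when $f$ is
  constant and $g=\id$.
\end{itemize}
For an admissible triple, take a compact $K$ with
$\Coin(f,g,U)\subset K\subset U$. Regard $(f,g)$ as a map
$(U,U\setminus K)\to(Y\times Y,(Y\times Y)\setminus\Delta)$, and put
\[ \ind(f,g,U)=\langle(f,g)^*\tau,o_K\rangle. \]
By the uniqueness of $o_K$, this is independent of $K$ and additive. It
is invariant under an admissible homotopy: take for $K$ the projection
to $U$ of the coincidence set of the homotopy. It obeys the chart
convention, because the class $\tau$ of $Y$ restricts to that of $D$. By
the Lefschetz theorem, $\ind$ is therefore a local index.

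\begin{proof}[Proof of Theorem \ref{main}]
The map $\RT\mapsto c\circ\RT$ takes traces to indices by Proposition
\ref{coeffs}. It is injective by Theorem \ref{formula} and surjective by
Lemma \ref{build}. This proves (a). Lemma \ref{build} with $\omega=\ind$
gives the local Reidemeister trace
\[ \RT(\lift f,\lift g,U)=\sum_{\rho\in\Reid}\ind(f,g,U_\rho)\,\rho, \]
and by Theorem \ref{uniqueness} there is no other. This proves (b).
\end{proof}

Finally we show that the chart convention cannot simply be omitted. The
example is a variant of the rescaling used in \cite[Section 5]{stae07}
for a weaker normalization axiom.

\begin{prop}\label{counter}
On any single pair $(X,Y)$ of closed manifolds, infinitely many
functions satisfy Axioms 1--5.
\end{prop}
\begin{proof}
For $k\in\Z$, let $\omega_k(f,g,U)$ be $k\ind(f,g,U)$ if both maps
$f,g:X\to Y$ are null-homotopic, and $\ind(f,g,U)$ otherwise. This is
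additive. It is homotopy invariant, because admissible homotopies are
defined on all of $X$. It is normalized, because a null-homotopic pair
can be deformed to two distinct constants, so that
$L(f,g)=\ind(f,g,X)=0$ for such a pair. Thus each $\omega_k$ is an
index on $(X,Y)$.

Take charts $W\subset X$ and $D\subset Y$, and a compactly supported
$\lambda:W\to I$ equal to $1$ on $Q=\{|x|\le1\}$. Let $f$ be the
constant map to $0\in D$. Let $g(x)=\lambda(x)x\in D$ on $W$, and $g=0$
elsewhere. Both maps have image in $D$, so they are null-homotopic, and
$\omega_k(f,g,\Int Q)=k$. Hence the $\omega_k$ are distinct, and Lemma
\ref{build} turns them into distinct traces.
\end{proof}

It would not be enough to require that the value depend only on the
restrictions of $f$ and $g$ to $U$, with $X$ and $Y$ kept fixed. Every
map from $S^2$ to the torus is null-homotopic, so for that pair the zero
function meets this requirement and satisfies all five axioms.

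\end{document}
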